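\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.15in,vmargin=1.15in]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Fr}{Fr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}

\begin{document}
\title[Maximal Kummer curves with two exponents]
{The classification of maximal Kummer curves of degree $l+1$ with two exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $l$ be a prime power. We show that a Kummer curve $z^{l+1}=f$
with a totally ramified point is maximal over $\F_{l^2}$ exactly
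when an explicit space of binary forms contains a Hermitian form.
We then determine all maximal curves $z^{l+1}=AB^r$ with $A,B$
coprime squarefree binary forms. There is no restriction on $l$,
on the characteristic, or on the genus $g\ge2$, and no symmetry of
$A$ or $B$ is assumed. The curves are four explicit series of Galois
quotients of the Hermitian curve, together with the
Giulietti--Korchm\'aros, Beelen--Montanucci and Ma--Wang curves.
Those not covered by the Hermitian curve correspond bijectively to
the subfields $\F_q\subset\F_l$ with $q>2$ and $[\F_l:\F_q]\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $l$ be a power of a prime $p$, put $N=l+1$ and $k=\F_{l^2}$,
and let $K$ be an algebraic closure of $k$. All curves are
projective, nonsingular and geometrically irreducible, unless they
are given as subvarieties of a surface or of $\PP^3$.
A curve of genus $g$ over $k$ is maximal if it has $l^2+1+2gl$
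rational points. We call a curve over $K$ maximal over $k$ if it has
such a model. The basic example is the Hermitian curve
$\mathcal H_l\colon w^N=v^l+v$, and every curve that it covers over
$k$ is again maximal.

The first maximal curves not covered by $\mathcal H_l$ were found by
Giulietti and Korchm\'aros \cite{GK2009}. Their construction was
extended in two ways, by Garcia, G\"uneri and Stichtenoth
\cite{GGS2010} and by Beelen and Montanucci \cite{BM2018}. We refer
to these as the GK, GGS and BM curves. For $l=q^n$, Ma and Wang
\cite{MW2026} introduced the curve
\begin{equation}\label{mw}
 \mathcal X_{q,n}\colon\quad
 z^{N}=A_q(u,1)\,B_q(u,1)^{\frac{q^{n-1}-1}{q-1}},
\end{equation}
where
\[
 A_q=x^qy-xy^q,\qquad B_q=\frac{x^{q^2}y-xy^{q^2}}{x^qy-xy^q}.
\]
They proved that it is maximal over $k$, and that it is not covered
by $\mathcal H_l$ when $q>2$ and $n\ge3$. It is the GK curve for
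$n=3$ and the BM curve for odd $n\ge5$. Hu, Ma and Wang
\cite{HMW2026} then found further maximal Kummer curves of degree
$N$ that are not covered by $\mathcal H_l$.

Equation~\eqref{mw} came out of an extensive search. One would like
to know whether other equations of the same shape were missed, and
whether the subfield $\F_q$ and the symmetry under $\PGL_2(q)$ are
necessary. The classification in \cite{MW2026b} does not answer
this. For $l\ge125$, it treats the maximal curves $\mathcal X$ of
genus at least $(l^{5/3}-2l+l^{2/3})/2$, and those with more than
$\sqrt l\,\#\mathcal X(k)$ automorphisms. The curve
$\mathcal X_{q,n}$ has genus about $l^{1+2/n}/2$, and for $n\ge4$ it
lies in neither range.

In this paper we answer both questions. We first express maximality
as a condition of linear algebra. Let
\begin{equation}\label{form}
 f=\prod_i\ell_i^{\,c_i},\qquad 1\le c_i\le l,\qquad N\mid\deg f,
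\end{equation}
where the $\ell_i\in K[x,y]$ are pairwise nonproportional linear
forms and some $c_i$ equals $1$. Let $\mathcal C_f$ be the curve
$z^N=f(u,1)$ over $K$. Every cyclic cover of $\PP^1$ of degree $N$
with a totally ramified point has this form. We call the $c_i$ the
exponents; the point $u=\infty$ is treated like any other. Put
\[
 f_j=\prod_i\ell_i^{\,jc_i\bmod N}\quad(1\le j\le l),\qquad
 S=\{j:\deg f_j=N\},
\]
with residues taken in $\{0,\dots,l\}$. A \emph{Hermitian form} is a
binary form
\[
 m_{11}x^{l+1}+m_{12}xy^l+m_{21}x^ly+m_{22}y^{l+1},
 \qquad (m_{ij})\in\GL_2(K).
\]
By Lang's theorem \cite{Lang1956}, a linear substitution over $K$
turns it into $x^ly-xy^l$. In particular, it is squarefree.

\begin{theoremA}
Let $f$ be as in \eqref{form}, with $g(\mathcal C_f)\ge2$.
Then $\mathcal C_f$ is maximal over $k$ if and only if the $K$-span
of the forms $f_j$, $j\in S$, contains a Hermitian form.
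\end{theoremA}

Our main result solves this condition when there are two exponents.
If there is only one, Theorem~A shows at once that $f$ is a
Hermitian form, so that $\mathcal C_f\cong\mathcal H_l$.

\begin{theoremB}
Let $f=AB^r$ have degree divisible by $N$, where $2\le r\le l$ and
$A,B\in K[x,y]$ are nonconstant, coprime, squarefree forms. Suppose
that $g(\mathcal C_f)\ge2$. Then $\mathcal C_f$ is maximal over $k$
if and only if, up to a linear substitution and a constant factor,
$f$ is one of the following.
\begin{enumerate}
\item $L\,y^{N-d}$ or $y\,L^{l/d}$, where $L=\prod_{c\in V}(x-cy)$
for an additive subgroup $V\le\F_l$ of order $d$.
\item $(x^d-y^d)\,y^{N-d}$, where $d\mid l+1$.
\item $xy\,(x^d+y^d)^{(l-1)/d}$, where $d\mid l-1$.
\item $(x^d+y^d)(xy)^{(N-d)/2}$, where $(l+1)/d$ or $(l-1)/d$ is an
odd integer.
\item $A_qB_q^{(q^{n-1}-1)/(q-1)}$, where $l=q^n$ and $n\ge3$; or
$B_qA_q^{1+(q^n-q^2)/(q+1)}$, where $l=q^n$ and $n\ge4$ is even.
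\end{enumerate}
In cases \textup{(1)--(4)}, the curve is a quotient of
$\mathcal H_l$ by a cyclic or elementary abelian group.
In case \textup{(5)}, it is isomorphic to $\mathcal X_{q,n}$.
\end{theoremB}

The hypotheses of Theorem~B mention neither a subfield nor any
automorphism beyond the Kummer group. Both are consequences of
maximality. Combining the theorem with the covering results of
\cite{MW2026} gives a converse to the construction of that paper.

\begin{theoremC}
Among the maximal curves in Theorem~B, those not covered by
$\mathcal H_l$ are exactly the curves $\mathcal X_{q,n}$ with
$q^n=l$, $q>2$ and $n\ge3$. There is one isomorphism class for each
such pair $(q,n)$. In particular, there is none if $l=p$ or $l=p^2$.
\end{theoremC}

We do not classify all maximal curves $\mathcal C_f$. Theorem~A holds
for any number of exponents, but we solve its condition only for
two. With three exponents there are other examples, such as the GGS
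curves with $n\ge5$ and the curves of \cite{HMW2026}.

Theorem~A is an equivariant version of the theorem of Korchm\'aros
and Torres that embeds a maximal curve in a Hermitian variety
\cite{KT2001}. We derive it directly from the divisor relation of
Fuhrmann, Garcia and Torres \cite{FGT1997}. For two exponents, it
writes a Hermitian form as a polynomial in $A$ and $B$. The fibres of
$A^{\deg B}/B^{\deg A}$ then give curves of degree less than $l$ on a
Hermitian surface. Such curves are lines, so this rational function
is Galois, and Dickson's list of subgroups of $\PGL_2$ finishes the
proof. The tangent plane argument behind the statement on lines
goes back to \cite{KT2001}. Related uses of small degree are
\cite[Lemma~3.1]{MW2026} and the theorem that separable coverings of
degree at most $l/3$ from $\mathcal H_l$ to curves of genus at least
two are Galois \cite[Theorem~B]{MW2026b}.

Section~\ref{criterion} proves Theorem~A. Section~\ref{group}
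constructs the Galois group. Section~\ref{classification} determines
the possible groups and equations, and proves Theorems~B and~C.

\section{A criterion for maximality}\label{criterion}

We use two known facts about a maximal curve $\mathcal X$ over $k$
of genus at least two, with Frobenius endomorphism $\Fr$. All its
automorphisms are defined over $k$ \cite[Theorem~3.10]{GSY2015}.
Moreover, by \cite[Corollary~1.2]{FGT1997},
\begin{equation}\label{fgt}
 lP+\Fr(P)\sim NP_0\qquad(P\in\mathcal X(K),\ P_0\in\mathcal X(k)).
\end{equation}

\subsection{The totally ramified point}

Write $\mathcal X=\mathcal C_f$ and assume $g(\mathcal X)\ge2$.
After a linear substitution, $y$ is a simple factor of $f$. We
normalize the other factors as $\ell_i=x-a_iy$. Let $O$ be the unique
point above $u=\infty$. Fix a primitive $N$-th root of unity $\zeta$,
and let $\sigma$ be the automorphism $(u,z)\mapsto(u,\zeta z)$.
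For $1\le j\le l$, put
\[
 z_j=z^j\prod_i(u-a_i)^{-\lfloor jc_i/N\rfloor},
 \qquad\text{so that}\qquad z_j^N=f_j(u,1).
\]

\begin{lemma}\label{basis}
The functions $1$, $u$ and $z_j$, $j\in S$, form a basis of
$\mathcal L(NO)$. Of these, only $u$ has a pole of order $N$ at $O$.
\end{lemma}

\begin{proof}
The space $\mathcal L(NO)$ is the direct sum of its eigenspaces under
$\sigma$. The invariant part is spanned by $1,u$. An eigenfunction
with eigenvalue $\zeta^j$ has the form $z_jh(u)$. The multiplicities
in $f_j$ are less than $N$, so this function is regular away from $O$
exactly when $h$ is a polynomial. The factor $y$ has multiplicity $j$
in $f_j$. Hence the pole order at $O$ is $\deg f_j-j+N\deg h$. Since
$\deg f_j$ is a positive multiple of $N$ and $0<j<N$, this order is
at most $N$ exactly when $\deg f_j=N$ and $h$ is constant. It then
equals $N-j$.
\end{proof}

\begin{lemma}\label{rational}
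The point $O$ is rational on every maximal $k$-model of $\mathcal X$.
\end{lemma}

\begin{proof}
Suppose that $O_1=\Fr(O)\ne O$. Since $\sigma$ commutes with $\Fr$,
it fixes $O_1$. Thus $NO$ and $NO_1$ are fibres of $u$, and
$NO\sim NO_1$. By \eqref{fgt}, every point $Q$ with $NQ\sim NO$
satisfies
\begin{equation}\label{difference}
 Q+O_1\sim O+\Fr(Q).
\end{equation}
Taking $Q=O_1$ shows that $\mathcal X$ is hyperelliptic and that
$O_1$ is a Weierstrass point. Frobenius permutes the Weierstrass
points, so $O$ is one too, and $2O\sim2O_1$. As $O\not\sim O_1$, the
integer $N$ is even and $p$ is odd.

There are therefore $2g+2\ge6$ Weierstrass points. Choose one,
$Q\ne O,O_1$. Then $NQ\sim NO$, so \eqref{difference} applies. A sum
of two distinct Weierstrass points does not move in a pencil. The two
sides of \eqref{difference} are thus equal, although $O$ occurs on
only one of them. This is a contradiction.
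\end{proof}

\subsection{Proof of Theorem~A}

Let $F\colon\mathcal X\to\mathcal X'$ be the relative Frobenius
morphism of degree $l$, and put $O'=F(O)$. For a function $h$ on
$\mathcal X$, let $h'$ be the function on $\mathcal X'$ with
$h'\circ F=h^l$. Define $\sigma'$ by $\sigma'F=F\sigma$. Then
$1,u'$ and the $z_j'$, $j\in S$, form a basis of $\mathcal L(NO')$,
and $\sigma'$ multiplies $z_j'$ by $\zeta^{jl}=\zeta^{-j}$.
On $\mathcal X\times\mathcal X'$, let $\Gamma_1$ be the graph of $F$,
and put
\[
 D=N(O\times\mathcal X')+N(\mathcal X\times O').
\]

Suppose first that $\mathcal X$ is maximal, and fix a maximal model.
Write $\Fr=F'\circ F$, where $F'\colon\mathcal X'\to\mathcal X$ is
purely inseparable of degree $l$, and put
$\Gamma_2=\{(F'(Q),Q):Q\in\mathcal X'\}$. The divisor
$\Gamma_1+\Gamma_2$ cuts out $lP+\Fr(P)$ on $\mathcal X\times F(P)$.
By Lemma~\ref{rational}, it cuts out $NO$ on $\mathcal X\times O'$
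and $NO'$ on $O\times\mathcal X'$. Relation~\eqref{fgt} and the
see-saw principle give $\Gamma_1+\Gamma_2\sim D$. Hence there is a
function
\[
 \kappa\in\mathcal L(NO)\otimes\mathcal L(NO'),\qquad
 (\kappa)=\Gamma_1+\Gamma_2-D.
\]

Expand $\kappa$ in the two bases. The coefficient of $u'$ is an
element of $\mathcal L(NO)$, and it is the restriction to
$\mathcal X\times O'$ of $\kappa$, viewed as a section of
$\mathcal O(D)$. That restriction vanishes exactly on $NO$, so the
coefficient is a nonzero constant $\beta$. In the same way, the
coefficient of $u$ is a nonzero constant $\alpha$.

The divisor of $\kappa$ is stable under $\sigma\times\sigma'$, so
$\kappa$ is an eigenfunction. The term $\alpha u$ shows that the
eigenvalue is $1$. The eigenvalues of $z_i$, $z_j'$ and $z_iz_j'$ are
$\zeta^i$, $\zeta^{-j}$ and $\zeta^{i-j}$. Therefore
\begin{equation}\label{kernel}
 \kappa=\alpha u+\beta u'+\delta-\sum_{j\in S}\lambda_jz_jz_j',
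 \qquad\alpha\beta\ne0.
\end{equation}
Restricting to $\Gamma_1$ and homogenizing gives
\begin{equation}\label{identity}
 \alpha xy^l+\beta x^ly+\delta y^{N}=\sum_{j\in S}\lambda_jf_j.
\end{equation}
The left-hand side is a Hermitian form.

Conversely, suppose that the span contains a Hermitian form. Every
$f_j$ is divisible by $y$, so we have an identity \eqref{identity}
with $\alpha\beta\ne0$. Define $\kappa$ by \eqref{kernel}. The
effective divisor $E=(\kappa)+D$ contains $\Gamma_1$ and has degree
$N$ over each factor. Since $\alpha\beta\ne0$, it contains no fibre
of either projection. Thus $E-\Gamma_1$ has degree $1$ over
$\mathcal X'$ and degree $l$ over $\mathcal X$, and it is the graph
of a morphism $F'\colon\mathcal X'\to\mathcal X$ of degree $l$.

The curves $\mathcal X$ and $\mathcal X'$ have the same genus
$g\ge2$. By the Hurwitz formula, $F'$ is purely inseparable. Hence
$\Phi=F'\circ F$ is the relative Frobenius of degree $l^2$ followed
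by an isomorphism onto $\mathcal X$. This isomorphism is defined over
a finite field, and $\mathcal X$ has finitely many automorphisms. It
therefore gives a Weil descent datum for $K/k$, and $\Phi$ is the
Frobenius endomorphism of the resulting $k$-model. Restricting $E$ to
$\mathcal X\times F(P)$ gives $lP+\Phi(P)\sim NO$ for every $P$.
Thus $\Phi$ acts as $-l$ on the Jacobian, and the model is maximal.
\qed

\section{The Galois group of a curve with two exponents}\label{group}

Throughout this section, $f=AB^r$ satisfies the hypotheses of
Theorem~B and $\mathcal C_f$ is maximal. Put
\[
 a=\deg A,\qquad b=\deg B,\qquad \phi=\frac{A^b}{B^a}\in K(u).
\]
The rational function $\phi$ has degree $ab$. By Theorem~A, we may
choose coordinates in which the span of the $f_j$, $j\in S$, contains
\[
 W=x^ly-xy^l.
\]

\subsection{The polynomial identity}

\begin{lemma}\label{two}
We have $a+br=N$ and $ab<l$. Moreover, $r=ta+\epsilon$ with $t\ge1$
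and $\epsilon\in\{0,1\}$, and there is a polynomial $\Pi\in K[T]$ of
degree $t$ such that
\begin{equation}\label{factor}
 W=AB^r\,\Pi(\phi).
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge2$, the form $f_j$ is divisible by $A^2$. Since $W$ is
squarefree, we must have $1\in S$; that is, $a+br=N$.

Let $j\in S$ and put $i=\lfloor jr/N\rfloor$. Then
$f_j=A^jB^{jr-iN}$ has degree $(j-ib)N$. Hence $j=1+ib$ and
$jr-iN=r-ia$, so that
\begin{equation}\label{monomials}
 f_j=A^{1+ib}B^{r-ia}=AB^r\phi^i.
\end{equation}
This gives \eqref{factor} for some polynomial $\Pi$. If $t$ is its
degree, each zero of $B$ has multiplicity $r-ta$ in $W$. Thus $r-ta$
is $0$ or $1$, and $r\ge2$ forces $t\ge1$.

It follows that $a\le r$ and $ab\le br=N-a\le l$. Equality throughout
would give $r=a=1$. Hence $ab<l$.
\end{proof}

\subsection{Curves of small degree on a Hermitian surface}

For a vector $w$, write $w^{(l)}$ for the vector of $l$-th powers of
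its coordinates.

\begin{lemma}\label{lines}
Let $\langle\ ,\ \rangle$ be a nondegenerate bilinear form on $K^4$.
Every irreducible curve $Y\subset\PP^3$ of degree less than $l$ on
the surface $\langle w,w^{(l)}\rangle=0$ is a line.
\end{lemma}

\begin{proof}
Let $w(s)$ be a formal parametrization of $Y$ at a nonsingular point
$w_0=w(0)$. Since $\langle w(s),w(s)^{(l)}\rangle=0$, we have
\[
 \langle w(s),w_0^{(l)}\rangle
 =\langle w(s),(w_0-w(s))^{(l)}\rangle\equiv0\pmod{s^l}.
\]
By B\'ezout's theorem, the plane
$\langle\,\cdot\,,w_0^{(l)}\rangle=0$ contains $Y$. This holds for
every nonsingular point $w_0$. Hence the span $U\subseteq K^4$ of $Y$
satisfies $\langle U,U^{(l)}\rangle=0$. The spaces $U$ and $U^{(l)}$
have the same dimension, so nondegeneracy gives $\dim U\le2$.
\end{proof}

\subsection{Construction of the group}

Let $\mathcal A,\mathcal B\subset\PP^1(K)$ be the zero sets of $A$
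and $B$.

\begin{theorem}\label{galois}
The extension $K(u)/K(\phi)$ is Galois, and its group $G$ is a
subgroup of $\PGL_2(l)$. Moreover, the following hold.
\begin{enumerate}
\item The sets $\mathcal A$ and $\mathcal B$ are $G$-orbits, and
$|G|=|\mathcal A|\,|\mathcal B|$.
\item We have $\mathcal A\subseteq\PP^1(\F_l)$.
\item Every point of $\PP^1(\F_l)$ outside
$\mathcal A\cup\mathcal B$ has trivial stabilizer in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write the points of $\PP^3$ as $(v:w)$ with $v,w\in K^2$. For
$\omega\in K$ with $\omega^b=1$, define $Z_\omega\subset\PP^3$ by
\[
 A(w)=\omega A(v),\qquad B(w)=B(v).
\]
Since $A$ and $B$ are coprime, $Z_\omega$ meets neither the line
$v=0$ nor the line $w=0$. A surface in $\PP^3$ meets every line, so
all components of $Z_\omega$ are curves. By B\'ezout's theorem and
Lemma~\ref{two}, each has degree at most $ab<l$.

By \eqref{monomials}, $W$ is a linear combination of the forms
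$A^{1+ib}B^{r-ia}$. Therefore $Z_\omega$ lies on the surface
\[
 W(w)=\omega W(v).
\]
This surface has the form required in Lemma~\ref{lines}, so each
component of $Z_\omega$ is a line. A line disjoint from $v=0$ and
$w=0$ is the graph of a matrix $M\in\GL_2(K)$. For a component of
$Z_\omega$, this matrix satisfies
\[
 A\circ M=\omega A,\qquad B\circ M=B,\qquad W\circ M=\omega W.
\]
Thus $M$ fixes $\phi$ and permutes the zero set $\PP^1(\F_l)$ of $W$.
Its class lies in
\[
 G=\{\gamma\in\PGL_2(l):\phi\circ\gamma=\phi\}.
\]

Suppose that $\phi$ takes the same value, different from $0$ and
$\infty$, at the points represented by $v$ and $w$. Rescale $w$ so
that $B(w)=B(v)$. Then $A(w)^b=A(v)^b$, so $(v:w)$ lies on some
$Z_\omega$. Hence $G$ is transitive on every such fibre of $\phi$.
As $a+br=N$, the prime $p$ does not divide both $a$ and $b$. So
$\phi$ has a zero or a pole of order prime to $p$, and it is
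separable. A general fibre has $ab$ points, whence $|G|\ge ab$. Since
$K(\phi)\subseteq K(u)^G$, we obtain $|G|=ab$ and $K(\phi)=K(u)^G$.

All fibres of $\phi$ are now $G$-orbits, which proves (1).
Assertion (2) holds because $A$ divides $W$. By \eqref{factor}, a
point of $\PP^1(\F_l)$ outside $\mathcal A\cup\mathcal B$ is a simple
zero of $\Pi(\phi)$. The map $\phi$ is unramified there, which
proves~(3).
\end{proof}

\section{The classification}\label{classification}

We use Dickson's classification of the finite subgroups of
$\PGL_2(K)$, together with their ramification; see
\cite[Theorem~1]{VM1980} and \cite{Faber2023}. A finite subgroup with
no fixed point on $\PP^1(K)$ is conjugate to one of the groups in
Table~\ref{dickson}, where $q$ is a power of $p$. The last column has
one entry for each orbit with nontrivial stabilizer.

\begin{table}[ht]
\centering
\caption{Finite subgroups of $\PGL_2(K)$ without a fixed point.}
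\label{dickson}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Group&Conditions&Order&Stabilizer orders\\
\hline
Dihedral&$d\ge2$, $p\nmid2d$&$2d$&$2,\ 2,\ d$\\
Dihedral&$d\ge3$ odd, $p=2$&$2d$&$2,\ d$\\
Tetrahedral&$p>3$&$12$&$2,\ 3,\ 3$\\
Octahedral&$p>3$&$24$&$2,\ 3,\ 4$\\
Icosahedral&$p>5$&$60$&$2,\ 3,\ 5$\\
Icosahedral&$p=3$&$60$&$6,\ 5$\\
$\PSL_2(q)$&$p>2$&$q(q^2-1)/2$&$q(q-1)/2,\ (q+1)/2$\\
$\PGL_2(q)$&&$q(q^2-1)$&$q(q-1),\ q+1$\\
\hline
\end{tabular}
\end{table}

In the next two subsections we keep the hypotheses and notation of
Section~\ref{group}, and show that $f$ occurs in Theorem~B.
By Theorem~\ref{galois}(1), the stabilizers of points of $\mathcal A$
and $\mathcal B$ have orders $b$ and $a$. We have $ab>1$, since
$a=b=1$ would give a rational curve. Once $A$ and $B$ are known, $r$
is determined by $a+br=N$.

\subsection{Groups with a fixed point}

Suppose that $a=1$ or $b=1$. Then one of $\mathcal A,\mathcal B$ is a
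fixed point of $G$, and the other is a free orbit.

If $p$ divides $|G|$, the fixed point is the only fixed point of an
element of order $p$ in $\PGL_2(l)$. It is therefore
$\F_l$-rational, and we may take it to be $\infty$. An element
$u\mapsto cu+c'$ of $G$ with $c\ne1$ would fix a point of $\F_l$.
That point is not in the free orbit, contrary to
Theorem~\ref{galois}(3). Thus $G$ consists of the translations by a
subgroup $V\le\F_l$. A translation over $K$ moves the free orbit to
$V$. This is case (1).

If $p$ does not divide $|G|$, then $G$ is cyclic and has two fixed
points. One of them lies outside $\mathcal A\cup\mathcal B$, so it is
not $\F_l$-rational by Theorem~\ref{galois}(3). The two fixed points
are therefore conjugate over $\F_l$, and $|G|$ divides $l+1$. By
Theorem~\ref{galois}(2), the free orbit is $\mathcal A$. Move the
fixed points to $0$ and $\infty$, with $\mathcal B=\{\infty\}$, and
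rescale. This gives case (2).

\subsection{Groups without a fixed point}

Suppose that $a,b\ge2$. Then $G$ has two orbits which are neither
free nor fixed points. A finite group of affine transformations has
at most one such orbit, so $G$ occurs in Table~\ref{dickson}. Two
entries of its last column have product $|G|$. This holds only for
the dihedral groups and for $\PGL_2(q)$.

If $G$ is dihedral of order $2d$, then $\{a,b\}=\{2,d\}$. In suitable
coordinates over $K$, the two orbits are the zero sets of $xy$ and
$x^d+y^d$. If $A=xy$, then $dr=l-1$, which is case (3). If $B=xy$,
then Lemma~\ref{two} gives
\[
 N=d+2r=d(2t+1)+2\epsilon,\qquad\epsilon\in\{0,1\},
\]
which is case (4).

Finally, let $G$ be conjugate to $\PGL_2(q)$. Its order divides
$|\PGL_2(l)|$, so $q^2-1$ divides $l^2-1$. Hence $l=q^n$ for some
$n$. In suitable coordinates the two orbits are $\PP^1(\F_q)$ and
$\F_{q^2}\setminus\F_q$, so $\{A,B\}=\{A_q,B_q\}$. If $A=A_q$, then
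$r=(q^{n-1}-1)/(q-1)$, and $r\ge2$ means $n\ge3$. If $A=B_q$, then
$r=1+(q^n-q^2)/(q+1)$. This is an integer only for even $n$, and
$r\ge2$ means $n\ge4$. These are the two forms in case (5).

\subsection{Maximality and identification of the curves}

It remains to prove that the listed curves are maximal and to
identify them.

For cases (1)--(4), Table~\ref{covers} gives a model of
$\mathcal H_l$ over $K$, a map to $\mathcal C_f$, and a group of $h$
automorphisms fixing $u$ and $z$. In the last three rows, $\omega$
runs over the $h$-th roots of unity. In row (4), we choose
$\epsilon\in\{0,1\}$ so that $h=2t+1$ is an odd integer.

\begin{table}[ht]
\centering
\caption{Coverings by the Hermitian curve.}
\label{covers}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cllll}
\hline
Case&$w^N$&$(u,z)$&$h$&Images of $(v,w)$\\
\hline
(1)&$v^l-v$&$(\Lambda(v),w)$&$l/d$&$(v+c,w)$, $\Lambda(c)=0$\\
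(2)&$v^N-1$&$(v^h,w)$&$N/d$&$(\omega v,w)$\\
(3)&$v^l+v$&$(v^h,w^h)$&$(l-1)/d$&$(\omega^2v,\omega w)$\\
(4)&$v^\epsilon(v^{N-2\epsilon}+1)$&$(v^h,v^tw)$&
$(N-2\epsilon)/d$&$(\omega^2v,\omega w)$\\
\hline
\end{tabular}
\end{table}

In case (1), write $L(T)=L(T,1)$. Since $l/d$ is prime to $N$, both
forms define the curve $z^N=L(u)$. The additive polynomial
$\Lambda(T)=\prod_{c\in L(\F_l)}(T-c)$ satisfies
$\Lambda\circ L=T^l-T$. As $L$ is additive with coefficients in
$\F_l$, this gives $L\circ\Lambda\circ L=L^l-L$, and hence
$L\circ\Lambda=T^l-T$. This verifies row (1). Rows (2) and (3) follow
by substitution, and row (4) follows from $tN+\epsilon=h(N-d)/2$.

In each row $[K(v,w):K(u)]=Nh$ and $[K(u,z):K(u)]=N$. The covering
therefore has degree $h$, and it is Galois with the stated group.
All automorphisms of $\mathcal H_l$ are defined over $k$, so the
quotient is maximal over $k$.

In case (5), the first form defines $\mathcal X_{q,n}$, which is
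maximal by \cite[Theorem~A]{MW2026}. Theorem~A gives a short second
proof. The form $W/A_q$ is invariant under $\GL_2(q)$, so it is a
polynomial in $A_q^{q-1}$ and $B_q$ by Dickson's theorem
\cite{Dickson1911}. Comparing degrees shows that each resulting term
of $W$ is a multiple of $A_q^{1+i(q^2-q)}B_q^{r-i(q+1)}$ for some
$i\ge0$, and these forms are among the $f_j$, $j\in S$.

For the second form, let $n$ be even and put
$s=(q^{n-1}-q)/(q^2-1)$. The two exponents in case (5) are
$r=1+(q+1)s$ and $r'=1+(q^2-q)s$. Using $N=q^2-q+(q+1)r'$, we obtain
\[
 rr'=r'+s\bigl(N-(q^2-q)\bigr)=1+sN.
\]
Thus $(A_qB_q^r)^{r'}$ and $B_qA_q^{r'}$ differ by an $N$-th power,
and $r'$ is prime to $N$. The two forms define the same curve.
This completes the proof of Theorem~B. \qed

\subsection{Proof of Theorem~C}

Separable morphisms over $K$ between maximal curves of genus at least
two are defined over $k$ \cite[Proposition~3.2]{HMW2026}. In
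particular, the isomorphisms and coverings above are defined over $k$
on the maximal models. By Theorem~B, a curve that is not covered by
$\mathcal H_l$ is some $\mathcal X_{q,n}$ with $n\ge3$. By
\cite[Theorem~A and Section~3]{MW2026}, this curve is covered by
$\mathcal H_l$ exactly when $q=2$. Its genus satisfies
\[
 (q^2-2)l<2g(\mathcal X_{q,n})\le(q^2-1)l,
\]
since $2g$ equals $(q^2-1)l$ for even $n$ and $(q^2-1)l-q^2(q-1)$ for
odd $n$. The genus therefore determines $q$, and distinct pairs
$(q,n)$ give nonisomorphic curves. \qed

\section*{Declaration on the use of AI}

This paper was produced by an AI system. No proof relies on a
computer calculation.

\begin{thebibliography}{99}

\bibitem{BM2018} P.~Beelen and M.~Montanucci,
\emph{A new family of maximal curves},
J. London Math. Soc. (2) \textbf{98} (2018), 573--592.

\bibitem{Dickson1911} L.~E.~Dickson,
\emph{A fundamental system of invariants of the general modular
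linear group with a solution of the form problem},
Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

\bibitem{Faber2023} X.~Faber,
\emph{Finite $p$-irregular subgroups of $\PGL_2(k)$},
La Matematica \textbf{2} (2023), 479--522.

\bibitem{FGT1997} R.~Fuhrmann, A.~Garcia and F.~Torres,
\emph{On maximal curves},
J. Number Theory \textbf{67} (1997), 29--51.

\bibitem{GGS2010} A.~Garcia, C.~G\"uneri and H.~Stichtenoth,
\emph{A generalization of the Giulietti--Korchm\'aros maximal curve},
Adv. Geom. \textbf{10} (2010), 427--434.

\bibitem{GK2009} M.~Giulietti and G.~Korchm\'aros,
\emph{A new family of maximal curves over a finite field},
Math. Ann. \textbf{343} (2009), 229--245.

\bibitem{GSY2015} B.~Gunby, A.~Smith and A.~Yuan,
\emph{Irreducible canonical representations in positive
characteristic}, Res. Number Theory \textbf{1} (2015), Art.~3.

\bibitem{HMW2026} X.~Hu, L.~Ma and Y.~Wang,
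\emph{New families of maximal curves not covered by the Hermitian
curve and their cyclic automorphism groups}, arXiv:2611.11298.

\bibitem{KT2001} G.~Korchm\'aros and F.~Torres,
\emph{Embedding of a maximal curve in a Hermitian variety},
Compositio Math. \textbf{128} (2001), 95--113.

\bibitem{Lang1956} S.~Lang,
\emph{Algebraic groups over finite fields},
Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem{MW2026} L.~Ma and Y.~Wang,
\emph{A new family of maximal curves not covered by the Hermitian
curve}, arXiv:2609.19546v2.

\bibitem{MW2026b} L.~Ma and Y.~Wang,
\emph{Maximal curves of large genus or with many automorphisms},
arXiv:2612.22937.

\bibitem{VM1980} R.~C.~Valentini and M.~L.~Madan,
\emph{A Hauptsatz of L.~E.~Dickson and Artin--Schreier extensions},
J. Reine Angew. Math. \textbf{318} (1980), 156--177.

\end{thebibliography}
\end{document}
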